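\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\indist}{\to_{d}}

\title{A short proof of convergence in distribution for stochastic switching in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lawley, Mattingly, and Reed studied a process that alternates at general random times between two dynamics on a Banach space. Assuming contraction on average, they showed that it converges in distribution to a mixture built from two pullback limits. We give a one-page proof. It reverses the completed cycles, restarts the switching process after cycle $\lfloor\sqrt t\rfloor$, and applies the key renewal theorem. No martingales or zero-one laws are needed. The original argument uses two conditions that its printed statement omits. We state them explicitly and show by example that the statement is false if either is dropped.
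\end{abstract}

\section{Introduction}

The aim of this paper is to give a short proof of the main convergence theorem of Lawley, Mattingly, and Reed \cite[Theorem~2.4]{LMR}. That theorem concerns a process $u(t)$ in a Banach space which follows dynamics $\Phi^0$ for a random time with law $\mu_0$, then dynamics $\Phi^1$ for a random time with law $\mu_1$, and so on. Writing $J_t\in\{0,1\}$ for the dynamics in force, it identifies the limit in distribution of $(u(t),J_t)$. The motivating case is a parabolic PDE whose boundary condition switches, as when oxygen diffuses along an insect's breathing tube while the valve at its end opens and closes.

When the switching is Markovian, the large time behavior of such systems has been studied extensively (for example, \cite{BLMZ}, \cite{CH}, and \cite{LPM}). There is less work on general switching times. Hurth and Strickler \cite{HS} study ergodicity for ODEs with semi-Markov switching. The closest later work that we know is that of Pal Majumder \cite{PM}, who obtains mixture limits for real-valued perpetuities with absolutely continuous sojourn times. His key lemma is an asymptotic independence statement proved through regeneration. For the Banach space theorem in its full generality, the only earlier proof we know is the original one.

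The difficulty is that the position at the last switch and the time elapsed since that switch depend on the same switching times. One must show that they become independent. In \cite{LMR} this takes eight lemmas. The argument conditions on two decreasing families of $\sigma$-algebras, permutes a random number of coordinates, and applies backward martingale convergence and the Hewitt--Savage law to each family. A case analysis over continuity sets then assembles the pieces.

We keep one idea from that proof, which is to reverse the order of the completed cycles \cite[Lemma~2.10]{LMR}. For a fixed number of cycles this is Letac's principle \cite{Letac,DF}. After the reversal, the position is essentially determined by the first $\lfloor\sqrt t\rfloor$ cycles. These cycles end long before time $t$, so for the switching process they amount to a delay, which the renewal theorem ignores. Discarding an initial block to gain independence is a device familiar from R\'enyi's theory of mixing \cite{Renyi}. Here it replaces all of the machinery above. We also treat only the state $J_t=0$ directly, since the other state follows by exchanging labels.

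Section~\ref{sec:abstract} describes the model and proves the theorem, without using any result of \cite{LMR}. Section~\ref{sec:examples} concerns only the hypotheses and is not needed for the proof. It works out the following two examples, which show that the statement printed in \cite{LMR} must be read with two conditions that its proof uses.

\begin{example}\label{ex:lattice}
Let $\mu_0$ be uniform on $\{\sqrt2,1+\sqrt2\}$ and $\mu_1$ uniform on $\{2-\sqrt2,3-\sqrt2\}$. Both laws are non-arithmetic, as the printed statement asks. However, every cycle has integer length, and we show in Section~\ref{sec:lattice} that $J_t$ does not converge in distribution. The condition needed is that $\mu_0*\mu_1$ be non-arithmetic. It is used in the proof of \cite[Lemma~2.6]{LMR}.
\end{example}

\begin{example}\label{ex:joint}
The printed assumptions make $\Phi^i_t(x)$ continuous in $t$ and in $x$ separately. In Section~\ref{sec:joint} we construct a system on $\R$ that satisfies them all, with $\mu_0*\mu_1$ non-arithmetic, for which the conclusion fails. What is missing is joint continuity, which \cite{LMR} uses when applying the continuous mapping theorem.
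\end{example}

Both conditions hold in all of the PDE applications in \cite{LMR}, where the switching laws are continuous and the maps are nonexpansive. We assume nothing beyond what the original proof uses.

\section{Abstract setting}\label{sec:abstract}

We largely keep the notation of \cite{LMR}. Throughout, $X$ is a separable Banach space with norm $|\cdot|$, and $\E[Z;A]$ stands for $\E[Z1_A]$.

\subsection{Discrete-time process}

Let $\mu_0$ and $\mu_1$ be probability laws on $(0,\infty)$ with finite means, and let $\tau_0$ and $\tau_1$ be independent with these laws. The \emph{cycles} $\omega_k=(\tau_0^k,\tau_1^k)$, $k\ge1$, are independent copies of $(\tau_0,\tau_1)$. We are given maps $\Phi^i_t:X\to X$, for $i\in\{0,1\}$ and $t\ge0$, such that for all $x,y\in X$:
\begin{enumerate}[(a)]
\item $\Phi^i_0(x)=x$;
\item $t\mapsto\Phi^i_t(x)$ is continuous;
\item $\E|\Phi^i_{\tau_i}(x)|<\infty$;
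\item $|\Phi^i_t(x)-\Phi^i_t(y)|\le K_i(t)|x-y|$ for a Borel function $K_i:[0,\infty)\to[0,\infty)$;
\item $\E K_i(\tau_i)<\infty$ and $\E\log\big(K_0(\tau_0)K_1(\tau_1)\big)\in[-\infty,0)$.
\end{enumerate}
These are the assumptions of \cite{LMR}.\footnote{In \cite{LMR}, (e) is printed with $K_0(\tau_1)$ in place of $K_0(\tau_0)$ and with a second expectation inside the logarithm. The form above is the one used in the proofs there. Keeping the inner expectation would only strengthen the assumption, by Jensen's inequality. Finite means are implicit there in the definition of the limit.} Set $G^k=\Phi^1_{\tau_1^k}\circ\Phi^0_{\tau_0^k}$ and $F^k=\Phi^0_{\tau_0^k}\circ\Phi^1_{\tau_1^k}$, and define
\[
\varphi^{n}=G^n\circ\dots\circ G^1,\qquad
\varphi^{-n}=G^1\circ\dots\circ G^n,\qquad
\gamma^{-n}=F^1\circ\dots\circ F^n,
\]
where an empty composition is the identity. The following fact is standard (see \cite{DF} and \cite[Proposition~2.1]{LMR}). We include the usual argument.

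\begin{proposition}\label{prop:pullback}
The pullbacks $Y_1=\lim_{n}\varphi^{-n}(x)$ and $Y_0=\lim_{n}\gamma^{-n}(x)$ exist almost surely and do not depend on $x\in X$.
\end{proposition}

\begin{proof}
Put $L_k=K_0(\tau_0^k)K_1(\tau_1^k)$ and $D_k=|G^k(x)-x|$. By (d),
\[
|\varphi^{-n-1}(x)-\varphi^{-n}(x)|\le L_1\cdots L_n\,D_{n+1},
\qquad
|\varphi^{-n}(x)-\varphi^{-n}(y)|\le L_1\cdots L_n\,|x-y|.
\]
Since $|G^k(x)|\le|\Phi^1_{\tau_1^k}(0)|+K_1(\tau_1^k)\,|\Phi^0_{\tau_0^k}(x)|$, assumptions (c) and (e) and independence give $\E D_k<\infty$. The strong law of large numbers now gives $D_n/n\to0$ and $(L_1\cdots L_n)^{1/n}\to e^{\E\log L_1}<1$ almost surely. So the first bound is summable and the second tends to $0$. Exchanging the labels $0$ and $1$ gives the claim for $Y_0$.
\end{proof}

\subsection{Continuous-time process}

Let $S_n=\sum_{k=1}^n(\tau_0^k+\tau_1^k)$ and $N_t=\max\{n\ge0:S_n\le t\}$, and fix $u_0\in X$. We define the position $x_t$ at the last switch, the time $a_t$ since that switch, and the state $J_t$ as follows. On $\{N_t=n\}$,
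\[
(x_t,a_t,J_t)=
\begin{cases}
\big(\varphi^{n}(u_0),\ t-S_n,\ 0\big) & \text{if } t-S_n<\tau_0^{n+1},\\[3pt]
\big(\Phi^0_{\tau_0^{n+1}}\circ\varphi^{n}(u_0),\ t-S_n-\tau_0^{n+1},\ 1\big) & \text{otherwise.}
\end{cases}
\]
The switching process of \cite{LMR} is $u(t)=\Phi^{J_t}_{a_t}(x_t)$. Note that
\begin{equation}\label{eq:event}
\{N_t=n,\ J_t=0\}=\{0\le t-S_n<\tau_0^{n+1}\}.
\end{equation}

\subsection{Convergence to the mixture of pullbacks}

Write $m=\E\tau_0+\E\tau_1$ and $p=\E\tau_1/m$. Let $\xi$ be Bernoulli with parameter $p$. Let $a^i$ have density $\P(\tau_i>s)/\E\tau_i$ on $(0,\infty)$, so that $\P(a^i\le s)=\E\min(\tau_i,s)/\E\tau_i$. Take $\xi$, $a^0$, $a^1$, and the sequence of cycles to be independent. A law is \emph{arithmetic} if it is concentrated on $d\mathbb Z$ for some $d>0$.

\begin{theorem}\label{thm:main}
Assume (a)--(e), and suppose that $\mu_0*\mu_1$ is non-arithmetic. Then, as $t\to\infty$,
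\begin{equation}\label{eq:triple}
(x_t,a_t,J_t)\indist(Y_{1-\xi},\,a^{\xi},\,\xi).
\end{equation}
If each map $(t,x)\mapsto\Phi^i_t(x)$ is continuous on $(0,\infty)\times X$, then
\begin{equation}\label{eq:main}
(u(t),J_t)\indist(\bar u,\xi),
\qquad\text{where}\quad
\bar u=\xi\,\Phi^1_{a^1}(Y_0)+(1-\xi)\,\Phi^0_{a^0}(Y_1).
\end{equation}
\end{theorem}

In words, (\ref{eq:triple}) says that given the current state, the position at the last switch forgets how long ago that switch occurred. The convergence (\ref{eq:main}) is the conclusion of \cite[Theorem~2.4]{LMR}. Joint continuity follows from (b) and (d) whenever $K_0$ and $K_1$ are locally bounded. It can be dropped altogether if, for instance, $\mu_0$ or $\mu_1$ has a density (Remark~\ref{rem:spread}). The proof uses one renewal-theoretic fact, Lemma~\ref{lem:age} below, which involves only the switching times.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
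Let $f:X\times[0,\infty)\to\R$ be bounded and uniformly continuous. We first show that
\begin{equation}\label{eq:zero}
\E[f(x_t,a_t);J_t=0]\to(1-p)\,\E f(Y_1,a^0).
\end{equation}
Write $B_n=\varphi^{-n}(u_0)$, so that $B_n\to Y_1$ almost surely by Proposition~\ref{prop:pullback}.

\smallskip
\emph{Reversing the cycles.} For fixed $n$, reversing the order of $\omega_1,\dots,\omega_n$ preserves the law of the cycles, leaves $S_n$ and $\tau_0^{n+1}$ unchanged, and turns $\varphi^n(u_0)$ into $B_n$. Hence, by (\ref{eq:event}),
\begin{equation}\label{eq:reverse}
\begin{split}
\E[f(x_t,a_t);J_t=0]
&=\sum_{n\ge0}\E\big[f(\varphi^n(u_0),t-S_n);\ 0\le t-S_n<\tau_0^{n+1}\big]\\
&=\sum_{n\ge0}\E\big[f(B_n,t-S_n);\ 0\le t-S_n<\tau_0^{n+1}\big]
=\E[f(B_{N_t},a_t);J_t=0].
\end{split}
\end{equation}

\emph{Restarting after $k=\lfloor\sqrt t\rfloor$ cycles.} Define $V(x,s)=\E[f(x,a_s);J_s=0]$ for $s\ge0$, and $V(x,s)=0$ for $s<0$. On $\{S_k\le t\}$, the pair $(a_t,J_t)$ is the age and state at time $t-S_k$ of the switching process built from $\omega_{k+1},\omega_{k+2},\dots$. These cycles are independent of $(B_k,S_k)$, so
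\[
\E[f(B_k,a_t);\ J_t=0,\ S_k\le t]=\E V(B_k,t-S_k).
\]
Comparing with (\ref{eq:reverse}), we obtain
\begin{equation}\label{eq:restart}
\big|\E[f(x_t,a_t);J_t=0]-\E V(B_k,t-S_k)\big|
\le\E\big|f(B_{N_t},a_t)-f(B_k,a_t)\big|+\|f\|_\infty\,\P(S_k>t).
\end{equation}

Now let $t\to\infty$. Almost surely $S_k/t\to0$ by the strong law, so $t-S_k\to\infty$ and $N_t\to\infty$. Thus $B_{N_t}$ and $B_k$ both tend to $Y_1$, and the right side of (\ref{eq:restart}) tends to $0$ by uniform continuity and bounded convergence. The functions $V(\cdot,s)$ are uniformly bounded and inherit the modulus of continuity of $f$. By Lemma~\ref{lem:age}, they converge at every $x$, as $s\to\infty$, to $V_\infty(x)=(1-p)\E f(x,a^0)$. Therefore $V(B_k,t-S_k)\to V_\infty(Y_1)$ almost surely. Taking expectations proves (\ref{eq:zero}).

\smallskip
\emph{Exchanging the labels.} Condition on $\tau_0^1=s$. From time $s$ on, we see the same model with the labels $0$ and $1$ exchanged, started at $\Phi^0_s(u_0)$ and driven by the cycles $(\tau_1^j,\tau_0^{j+1})$, $j\ge1$. The hypotheses are symmetric in the labels. The exchange replaces $1-p$ by $p$, and the laws of $a^0$ and $Y_1$ by those of $a^1$ and $Y_0$. Apply (\ref{eq:zero}) to this model at time $t-s$. The limit does not depend on $s$, so integrating over $s$ by bounded convergence gives
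\begin{equation}\label{eq:one}
\E[f(x_t,a_t);J_t=1]\to p\,\E f(Y_0,a^1).
\end{equation}

Bounded uniformly continuous functions determine weak convergence \cite[Theorem~2.1]{Bill}, so (\ref{eq:zero}) and (\ref{eq:one}) prove (\ref{eq:triple}). Under joint continuity, the Borel map $(x,a,j)\mapsto(\Phi^j_a(x),j)$ is continuous wherever $a>0$. Since $a^\xi>0$ almost surely, the continuous mapping theorem \cite[Theorem~2.7]{Bill} gives (\ref{eq:main}).
\end{proof}

\subsection{The renewal lemma}

We use the key renewal theorem in the following textbook form \cite[Section~V.4]{Asm}. Suppose $\mu_0*\mu_1$ is non-arithmetic. Let $z:\R\to\R$ be Borel, zero on $(-\infty,0)$, and continuous Lebesgue-almost everywhere. Suppose that on $[0,\infty)$ the function $|z|$ lies below a bounded, nonincreasing, integrable function. Then
\begin{equation}\label{eq:krt}
\sum_{n\ge0}\E z(t-S_n)\to\frac1m\int_0^\infty z(s)\,ds\qquad\text{as }t\to\infty.
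\end{equation}
The limit law of the age is a classical consequence (compare \cite[Lemma~2.6]{LMR}).

\begin{lemma}\label{lem:age}
Suppose $\mu_0*\mu_1$ is non-arithmetic. If $g:[0,\infty)\to\R$ is bounded, Borel, and continuous almost everywhere, then $\E[g(a_t);J_t=0]\to(1-p)\,\E g(a^0)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $z(s)=g(s)\P(\tau_0>s)$ for $s\ge0$, and $z(s)=0$ for $s<0$. By (\ref{eq:event}) and the independence of $S_n$ and $\tau_0^{n+1}$, we have $\E[g(a_t);J_t=0]=\sum_n\E z(t-S_n)$. The function $z$ is continuous almost everywhere and satisfies $|z(s)|\le\|g\|_\infty\P(\tau_0>s)$. So (\ref{eq:krt}) applies, and the limit is $(\E\tau_0/m)\,\E g(a^0)$.
\end{proof}

\begin{remark}\label{rem:spread}
Suppose $\mu_0*\mu_1$ is \emph{spread out}, meaning that some convolution power of it has a nonzero absolutely continuous part. Then (\ref{eq:main}) holds under (a)--(e) alone. In this case (\ref{eq:krt}) needs no continuity of $z$ \cite[Section~VI.1]{Asm}, so Lemma~\ref{lem:age} holds for all bounded Borel $g$. The proof of (\ref{eq:zero}) then applies to every bounded Borel $f$ that is uniformly continuous in $x$, uniformly in its second argument. Given a uniformly continuous $h:X\to[0,1]$, take $f(x,s)=h(\Phi^0_s(x))1_{\{K_0(s)\le R\}}$. Then
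\[
\big|\E[h(u(t));J_t=0]-\E[f(x_t,a_t);J_t=0]\big|
\le\P(K_0(a_t)>R,\ J_t=0)\to(1-p)\,\P(K_0(a^0)>R).
\]
Letting $R\to\infty$ gives $\E[h(u(t));J_t=0]\to(1-p)\,\E h(\Phi^0_{a^0}(Y_1))$. Exchanging the labels as before completes the proof.
\end{remark}

\section{Examples}\label{sec:examples}

We now return to the two examples of the introduction.

\subsection{Example~\ref{ex:lattice}: arithmetic cycles}\label{sec:lattice}

Each law in Example~\ref{ex:lattice} has two atoms with irrational ratio, so neither is arithmetic. Their convolution is concentrated on $\{2,3,4\}$. The next proposition covers this example. It also shows that our condition on $\mu_0*\mu_1$ excludes only cases of the printed statement in which its conclusion is false.

\begin{proposition}
If $\mu_0$ is non-arithmetic and $\mu_0*\mu_1$ is arithmetic, then $\P(J_t=1)$ has no limit as $t\to\infty$.
\end{proposition}

\begin{proof}
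Suppose $\tau_0+\tau_1\in d\mathbb Z$ almost surely. By independence, there is a $c\in[0,d)$ with $\tau_0\in c+d\mathbb Z$ almost surely, and $c\ne0$ because $\mu_0$ is non-arithmetic. Switches from $1$ to $0$ occur only in $d\mathbb Z$, and switches from $0$ to $1$ only in $c+d\mathbb Z$. Hence $\sum_{n=0}^{M-1}(J_{nd+c}-J_{nd})$ counts the switches from $0$ to $1$ in $[0,Md]$, and so is at least $N_{Md}$. Since $N_t/t\to1/m$ almost surely, Fatou's lemma gives
\[
\liminf_{M\to\infty}\frac1M\sum_{n=0}^{M-1}\big(\E J_{nd+c}-\E J_{nd}\big)\ge\frac dm>0.
\]
If $\E J_t$ converged, these averages would tend to $0$.
\end{proof}

\subsection{Example~\ref{ex:joint}: separately continuous maps}\label{sec:joint}

Let $X=\R$ and $u_0=1$, and let $\mu_0=\mu_1$ be uniform on $\{1,\sqrt2\}$. Then $\mu_0$, $\mu_1$, and $\mu_0*\mu_1$ are all non-arithmetic. We take
\[
\Phi^1_s(x)=e^{-s}x,\qquad \Phi^0_s(x)=e^{-s}x+\sum_{j\ge1}b_j(s)c_j(x).
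\]
The functions $b_j$ and $c_j$ are chosen by induction, together with times $t_j\ge j$ and disjoint sets $C_j\subset(0,1)$. Each $C_j$ will be a finite union of closed intervals of total length less than $2^{-j-1}$.

Given $C_1,\dots,C_{j-1}$, their complement $O_j$ in $(0,1)$ is a finite union of open intervals of total length $|O_j|>1/2$. Since $\tau_0\ge1$, Lemma~\ref{lem:age} gives $\P(J_t=0,\,a_t\in O_j)\to|O_j|/m$. So we can choose $t_j\ge j$ such that the event
\[
A_j=\{J_{t_j}=0,\ a_{t_j}\in O_j\}
\]
has probability greater than $1/(2m)$. On $A_j$, the age $a_{t_j}$ takes only finitely many values. Choose $C_j\subset O_j$ of the required form with these values in its interior. Let $b_j:[0,\infty)\to[0,1]$ be continuous, equal to $1$ at these values, and zero outside $C_j$. Let $c_j:\R\to[0,1]$ be Lipschitz, equal to $1$ on $[e^{-t_j},e^{1-t_j}]$, and zero outside $(0,e^{2-t_j})$.

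For fixed $x$, only finitely many $c_j(x)$ are nonzero, so (b) holds. For fixed $s$, at most one $b_j(s)$ is nonzero, so (d) holds. The sum vanishes for $s=0$ and for $s\ge1$, which gives (a), (c), and (e), with $K_i(s)=e^{-s}$ for $s\ge1$. Every completed phase acts by $x\mapsto e^{-s}x$, so $Y_0=Y_1=0$. As $\Phi^i_s(0)=0$, we get $\bar u=0$.

On $A_j$, however, $x_{t_j}=e^{a_{t_j}-t_j}\in[e^{-t_j},e^{1-t_j}]$, and therefore $u(t_j)\ge b_j(a_{t_j})\,c_j(x_{t_j})=1$. Thus $\P(u(t_j)\ge1)>1/(2m)$ for every $j$, and $u(t)$ does not converge in distribution to $\bar u$.

\end{document}
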